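\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\C{\mathbb C}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\title{Minimal time for bilinear Schr\"odinger equations:\\ a proof with one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study a quantum particle in a subquadratic potential on $\R^N$, steered by a uniform electric field.
Beauchard, Coron and Teismann \cite{BCT14} proved that a Gaussian state needs a positive time to approach a non-Gaussian one, however strong the field is.
We give a short proof of their theorem, by testing the equation against one moving Gaussian of fixed width.
It requires neither a Riccati equation nor Duhamel's formula, and its constants are explicit and do not involve the third derivatives of the potential.
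\end{abstract}

\section{Introduction}

\subsection{Main result}

This note deals with the control system
\begin{equation} \label{Schro}
\left\lbrace \begin{array}{ll}
i \partial_t \psi = H(t)\psi & \text{in } (0,T)\times\R^N,\\
\psi(0)=\psi_0\,,
\end{array}\right.
\qquad H(t):=-\frac12\Delta+V(x)-\langle E(t),x\rangle\,.
\end{equation}
The state $\psi(t)$ lies on the unit sphere $\mathcal S$ of $L^2(\R^N,\C)$.
The control $E:[0,T]\to\R^N$ is piecewise continuous, with no constraint on its size.
The potential satisfies
\begin{equation} \label{Ass_V}
V\in C^\infty(\R^N,\R)\,,\qquad \partial^\alpha V\in L^\infty(\R^N)\ \text{ whenever } |\alpha|\geqslant 2\,.
\end{equation}
The existence of the trajectories is classical \cite{Fujiwara}.

\begin{Prop} \label{Prop:WP}
Under these assumptions, \eqref{Schro} has a strongly continuous unitary propagator on $L^2(\R^N,\C)$.
In particular, the trajectory $\psi$ issued from $\psi_0\in\mathcal S$ belongs to $C^0([0,T],\mathcal S)$ and solves \eqref{Schro} in the sense of distributions.
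\end{Prop}

Only the second sentence of this statement will be used.

Under suitable spectral conditions, system \eqref{Schro} is approximately controllable in large time \cite{CMSB,BCCS}.
The following theorem shows that strong fields cannot make this time arbitrarily short.

\begin{thm} \label{thm:Main}
Assume \eqref{Ass_V}. Given $b>0$ and $x_0,\dot x_0\in\R^N$, set
$$g(y):=(b/\pi)^{N/4}e^{-\frac b2\|y\|^2}\,,\qquad \psi_0(x):=e^{i\langle \dot x_0,x-x_0\rangle}g(x-x_0)\,.$$
Let $\psi_f\in\mathcal S$ be such that $|\psi_f|$ is not a translate of $g$, and define
$$m:=\sup_{\gamma\in\R^N}\int_{\R^N}|\psi_f(x)|\,g(x-\gamma)\,dx\,,\qquad
K:=\frac{\sqrt{N(N+2)}}{4b}\,\|V''-b^2I_N\|_\infty\,.$$
Then $m<1$ and, for all $T>0$ and $E\in C^0_{pw}([0,T],\R^N)$,
\begin{equation} \label{main}
\|\psi(t)-\psi_f\|_{L^2}\geqslant 1-m-Kt\,,\qquad \forall t\in[0,T]\,.
\end{equation}
In particular, $\|\psi(t)-\psi_f\|_{L^2}>\delta$ as long as $t\leqslant T^{**}$, where
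$$\delta:=\frac{1-m}{2}\,,\qquad T^{**}:=\frac{(1-m)\,b}{\sqrt{N(N+2)}\,\big(\|V''\|_\infty+b^2\big)}\,.$$
\end{thm}

This contains the main result of Beauchard, Coron and Teismann \cite[Theorem 2]{BCT14}, which has the same potentials, controls and initial states.
There, $|\psi_f|$ is required to differ from
$\pi^{-N/4}\det(S)^{1/4}e^{-\frac12\|\sqrt S(\cdot-\gamma)\|^2}$
for every $\gamma\in\R^N$ and every positive symmetric matrix $S$; we need this only for $S=bI_N$.
Moreover, our $T^{**}$ does not depend on $\|V^{(3)}\|_\infty$, and our $\delta$ does not depend on $V$.

\subsection{Bibliographical comments}

\subsubsection{Earlier proofs of a positive minimal time}

The proof in \cite{BCT14}, whose strategy goes back to \cite{Teismann}, builds a Gaussian approximate solution around the controlled classical trajectory.
The width of this Gaussian solves a complex matrix Riccati equation.
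One then has to bound the life span and the solution of that equation uniformly in $E$, normalize the Gaussian through a determinant identity, estimate a cubic error by Duhamel's formula, and prove that a family of Gaussian profiles of variable width is closed.

We keep from \cite{BCT14} the classical trajectory and the idea of a Taylor expansion around it, and we dispense with these four steps.
The purpose of the Riccati equation is to cancel the quadratic term of the expansion.
But this term is already bounded independently of $E$, so it can be left in place.

In the sequel \cite{BCT18}, the same authors rule out small-time approximate controllability from any initial state, and show that the minimal time can be arbitrarily large.
Remarks \ref{rk:large} and \ref{rk:any} recover statements of both kinds, for which no priority is claimed.
The obstruction is extended to the logarithmic Schr\"odinger equation in \cite{BCP}, and different obstructions are obtained by the WKB method in \cite{BBS}.
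We know the results of \cite{BCT18,BCP} but have not consulted their proofs, so the step-by-step comparison above concerns \cite{BCT14} only.

\subsubsection{Origin of the tools}

Gaussians of fixed width that follow a classical trajectory are Schr\"odinger's coherent states \cite{Schrodinger} in the case of the harmonic oscillator, and Heller's frozen Gaussians \cite{Heller} for general potentials.

Bounding a control time through the variation of one scalar product is also a known device.
In finite dimension, one takes the product with an eigenvector of the control operator (see the introduction of \cite{BBS}).
For bounded controls, one takes an eigenvector of the drift \cite[Proposition 4.6]{CMSB}.
Here the control operators have no eigenvectors and the controls are arbitrarily large, and a frozen Gaussian serves as the substitute.

\subsection{Notations}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean product and norm of $\R^N$, and $(u,v):=\int_{\R^N}u\bar v\,dx$ for the product of $L^2=L^2(\R^N,\C)$.
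The identity matrix is $I_N$, the Hessian in $x$ of a function $V$ is $V''$, and $\|\cdot\|_\infty$ is the supremum over $\R^N$ of the operator norm.
Functions in $C^0_{pw}$ are continuous except for finitely many jumps.

\section{Proof of Theorem \ref{thm:Main}}

We exhibit a unit vector $\varphi(t)$ whose scalar product with $\psi(t)$ has modulus at least $1-Kt$ (Section \ref{subsec:test}), while its scalar product with $\psi_f$ has modulus at most $m<1$ (Section \ref{subsec:proof}).

\subsection{The test function} \label{subsec:test}

Fix $E\in C^0_{pw}([0,T],\R^N)$. Since $\nabla V$ is globally Lipschitz, Newton's equation
\begin{equation} \label{Newton}
\ddot x_c+\nabla V(x_c)=E\,,\qquad x_c(0)=x_0\,,\quad \dot x_c(0)=\dot x_0
\end{equation}
has a $C^1$, piecewise $C^2$ solution on $[0,T]$. We set
$$\varphi(t,x):=e^{i\langle \dot x_c(t),x-x_0\rangle}\,g\big(x-x_c(t)\big)\,,$$
so that $\varphi(t)\in\mathcal S$ and $\varphi(0)=\psi_0$.

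\begin{Prop} \label{Prop:overlap}
The function $a(t):=(\psi(t),\varphi(t))$ satisfies $|a(t)|\geqslant 1-Kt$ on $[0,T]$.
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{Prop:overlap}:}
Time derivatives are taken away from the jumps of $E$.

\textbf{Step 1: Equation for $\varphi$.}
With $y:=x-x_c(t)$, we have
\begin{equation} \label{derivatives}
\begin{aligned}
i\partial_t\varphi&=e^{i\langle \dot x_c,x-x_0\rangle}\Big[-\langle \ddot x_c,x-x_0\rangle g(y)-i\langle \dot x_c,\nabla g(y)\rangle\Big]\,,\\
\tfrac12\Delta\varphi&=e^{i\langle \dot x_c,x-x_0\rangle}\Big[-\tfrac12\|\dot x_c\|^2g(y)+i\langle \dot x_c,\nabla g(y)\rangle+\tfrac12\Delta g(y)\Big]\,.
\end{aligned}
\end{equation}
The gradient terms cancel in the sum, and $\Delta g=(b^2\|y\|^2-Nb)g$.
Hence $(H-i\partial_t)\varphi=W\varphi$, where $W$ is the \emph{real} function
$$W(t,x):=V(x)-\langle E,x\rangle+\langle \ddot x_c,x-x_0\rangle+\tfrac12\|\dot x_c\|^2-\tfrac12\big(b^2\|y\|^2-Nb\big)\,.$$
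Equation \eqref{Newton} says that $\nabla W$ vanishes at $x=x_c(t)$, and $W''=V''-b^2I_N$.
Setting $w(t):=W(t,x_c(t))$, we deduce from Taylor's inequality that
\begin{equation} \label{Taylor}
\|(W-w)\varphi\|_{L^2}\leqslant\frac12\|V''-b^2I_N\|_\infty\left(\int_{\R^N}\|y\|^4g(y)^2\,dy\right)^{1/2}=K\,,
\end{equation}
because the Gaussian moment in parentheses equals $N(N+2)/(4b^2)$.

\textbf{Step 2: Equation for $a$.}
The distributional form of \eqref{Schro} reads
$$i\big(\psi(t)-\psi_0,\chi\big)=\int_0^t\big(\psi(s),H(s)\chi\big)\,ds\,,\qquad\forall\chi\in C_c^\infty(\R^N)\,.$$
It extends by density to all Schwartz functions $\chi$, since $V$ grows at most quadratically.
The map $t\mapsto\varphi(t)\in L^2$ is continuous and piecewise $C^1$, and its values are Schwartz functions.
We may therefore divide
$$a(t+h)-a(t)=\big(\psi(t+h)-\psi(t),\varphi(t)\big)+\big(\psi(t+h),\varphi(t+h)-\varphi(t)\big)$$
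by $h$ and let $h\to0$, which gives
\begin{equation} \label{eq:a}
i\dot a=\big(\psi,(H-i\partial_t)\varphi\big)=w\,a+\big(\psi,(W-w)\varphi\big)\,.
\end{equation}

\textbf{Step 3: Conclusion.}
By \eqref{Taylor} and \eqref{eq:a}, $|i\dot a-wa|\leqslant K$.
Since $w$ is real, the continuous function $t\mapsto a(t)\exp\big(i\int_0^tw\big)$ is thus $K$-Lipschitz, and its modulus is $|a|$.
Hence $|a(t)|\geqslant|a(0)|-Kt=1-Kt$. \hfill$\Box$

\subsection{Proof of the main result} \label{subsec:proof}

\textbf{Step 1: We check that $m<1$.}
The nonnegative function $F(\gamma):=\int_{\R^N}|\psi_f(x)|\,g(x-\gamma)\,dx$ is a convolution of two $L^2$ functions, so it is continuous and tends to $0$ at infinity.
It therefore attains its supremum $m$ at some point $\gamma$, and
$$2-2m=\big\|\,|\psi_f|-g(\cdot-\gamma)\big\|_{L^2}^2>0\,.$$

\textbf{Step 2: Conclusion.}
We have $|(\psi_f,\varphi(t))|\leqslant F(x_c(t))\leqslant m$.
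By the Cauchy--Schwarz inequality and Proposition \ref{Prop:overlap},
$$\|\psi(t)-\psi_f\|_{L^2}\geqslant|(\psi(t),\varphi(t))|-|(\psi_f,\varphi(t))|\geqslant 1-Kt-m\,,$$
which is \eqref{main}.
Finally $KT^{**}\leqslant(1-m)/4$, so the right-hand side is at least $3(1-m)/4>\delta$ when $t\leqslant T^{**}$. \hfill$\Box$

\bigskip

The two remarks below are by-products and play no part in the proof.

\begin{rk} \label{rk:large}
Let $V(x)=\frac{b^2}{2}\|x\|^2+\varepsilon V_1(x)$, where $V_1$ satisfies \eqref{Ass_V}.
Then $K=O(|\varepsilon|)$ and $m$ does not depend on $\varepsilon$.
By \eqref{main}, the time needed to bring $\psi_0$ arbitrarily close to $\psi_f$ is at least $c/|\varepsilon|$, with $c>0$ independent of $\varepsilon$.
For $\varepsilon=0$ no time suffices, in agreement with the non-controllability of the harmonic oscillator \cite{MR}.
\end{rk}

\begin{rk} \label{rk:any}
The argument applies to any $\psi_0,\psi_f\in\mathcal S$ such that $|\psi_f|$ is not a translate of $|\psi_0|$.
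Define $m$ with $|\psi_0|$ in place of $g$; as above, $m<1$.
Let $\eta:=(1-m)/4$, and build $\varphi$ from $x_0=\dot x_0=0$ and a Schwartz function $g\in\mathcal S$ such that $\|g-\psi_0\|_{L^2}\leqslant\eta$.
The identities \eqref{derivatives} still hold.
We remove the term $-\frac12(b^2\|y\|^2-Nb)$ from $W$ and bound the contribution of $\Delta g$ by its norm, which gives
$$|i\dot a-wa|\leqslant K':=\tfrac12\|\Delta g\|_{L^2}+\tfrac12\|V''\|_\infty\big\|\,\|y\|^2g\big\|_{L^2}\,.$$
Since $|a(0)|\geqslant1-\eta$ and $|(\psi_f,\varphi(t))|\leqslant m+\eta$, every control satisfies
$\|\psi(t)-\psi_f\|_{L^2}\geqslant(1-m)/2-K't$.
\end{rk}

\end{document}
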